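\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand\qedsymbol{\texttt{Q.E.D}}
\newcommand{\cO}{\mathcal O}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}\newcommand{\cL}{\mathcal L}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\gfr}{\mathfrak g}\newcommand{\tfr}{\mathfrak t}\newcommand{\hfr}{\mathfrak h}
\newcommand{\Bun}{\mathrm{Bun}}\newcommand{\Higgs}{\mathrm{Higgs}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}}\newcommand{\Lie}{\mathrm{Lie}}\newcommand{\Res}{\mathrm{Res}}
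\newcommand{\ord}{\mathrm{ord}}\newcommand{\pr}{\mathrm{pr}}\newcommand{\TS}{\mathrm{TS}}
\newcommand{\Pic}{\mathrm{Pic}}\newcommand{\wW}{\widetilde W}

\begin{document}

\title{On a theorem of Hitchin, Frenkel and Teleman on symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective curve over an algebraically closed field, and let $\cH$ be a parahoric group scheme on $X$ whose generic fibre is absolutely almost simple and simply connected, split or not. Assume that the characteristic does not divide the order of the Weyl group. We determine the whole coherent cohomology ring of the stack of logarithmic Higgs $\cH$-torsors. When $\cH$ is reductive or Iwahori at every point, we deduce that $\bigoplus_{q,m}H^q(\Bun_\cH,\Sym^m\cT)$ is the algebra of differential forms on the Hitchin base. The cohomology computation of Narasimhan and Ramanan is the case $m=1$.
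\end{abstract}

\maketitle
\small\tableofcontents\normalsize

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\ge 0$, and an almost simple, simply connected group $G$ over $k$ with Weyl group $W$. We assume throughout that \emph{$p$ does not divide $|W|$}. Let $X$ be a smooth projective connected curve of genus $g$, and let $\cH$ be a parahoric Bruhat--Tits group scheme on $X$ whose generic fibre is a form of $G$. Let $S\subset X$ be a finite set, possibly empty, such that $\cH$ is reductive outside $S$ and $2g-2+|S|>0$.

Write $\Bun_\cH$ for the stack of $\cH$-torsors and $E$ for the universal torsor. The tangent sheaf of $\Bun_\cH$ is $\cT:=R^1\pr_*\ad E$. Write $\Higgs(\cH)$ for the stack of pairs $(E,\varphi)$ with $\varphi\in H^0(X,\ad E\otimes K_X(S))$.

We compute the ring $H^*(\Higgs(\cH),\cO)$ for every such $\cH$. It is the tensor product of an explicit polynomial algebra and an explicit exterior algebra (Theorem \ref{main1}). If $\cH$ is Iwahori at the points of $S$, in particular if $S$ is empty, we obtain an isomorphism of algebras
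\begin{equation}\label{intro}
\bigoplus_{q,m\geq 0}H^q\left(\Bun_\cH,\Sym^m\cT\right)\simeq \cO(B)\otimes{\textstyle\bigwedge^\bullet}B^*,
\end{equation}
where $B$ is the Hitchin base (Theorem \ref{main2}). There is no bound on $q$ or $m$, and the condition on $p$ does not depend on $q$, $m$ or the curve.

For vector bundles of coprime rank and degree over $\mathbb C$, the cohomology of the tangent bundle of the moduli space was found by Narasimhan and Ramanan \cite{NR}. Hitchin \cite{Hi} treated all symmetric powers in rank two and in degrees $q\le1$. For a constant group in characteristic zero, \eqref{intro} is a theorem of Frenkel and Teleman \cite{FT}. It rests on the strong Macdonald theorem of Fishel, Grojnowski and Teleman \cite{FGT}, which is proved with harmonic forms. Slofstra \cite{Sl} extended that local theorem to parahoric subalgebras of twisted loop algebras, again over $\mathbb C$. Balaji and Pandey \cite{BP} took up the case $m=1$, $q\le 2$ in positive characteristic by means of Parahoric-correspondences, and they point out that the Lie algebra methods have no evident analogue there. Over the elliptic locus of the Hitchin base, the direct images of $\cO$ were computed by Arinkin \cite{Ar} and by Arinkin and Fedorov \cite{AF}. As far as we know, \eqref{intro} is new in positive characteristic, and for ramified quasi-split groups it is new in characteristic zero too.

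The elliptic locus only sees a bounded range of degrees $q$. We therefore replace $K_X(S)$ by a line bundle $N$ of large degree, as Ng\^o does in \cite{N2}. A subset of very large codimension can then be discarded, and on the rest we adapt the argument of Mumford \cite[\S13]{Mu}, Arinkin and Fedorov (\S\ref{large}). The main point is the way back to $K_X(S)$. In weight $m$, the cohomology for \emph{all} $N$ is governed by a single complex on the symmetric product $X^{(m)}$, and the line bundles of large degree determine its cohomology sheaves (\S\ref{sym}). Parahoric-correspondences then carry the answer from one parahoric to all the others (\S\ref{corr}). The last section returns to the tangent and cotangent bundles.

\section{Group theoretical data}\label{data}

Fix a pinning of $G$, with maximal torus $T$ of rank $\ell$ and root system $\Phi$. Let $Z$ be the centre. The group $\mathrm{Out}(G)$ acts by pinned automorphisms. By our hypothesis, $p$ is very good and divides none of $2$, $|Z|$, $|\mathrm{Out}(G)|$.

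Let $R_0$ be the standard representation if $G$ is classical, and the adjoint representation otherwise. Put $R=R_0^{\oplus|Z|}$. The positive definite form
\[
b=\sum_\mu\dim(R_\mu)\,\mu\otimes\mu
\]
on $X_*(T)$ is invariant under $W\rtimes\mathrm{Out}(G)$, and every prime factor of its discriminant divides $|W|$. Hence the trace form $(\,,)$ of $R$ is nondegenerate on $\tfr$ and on $\gfr$. We use it to define the gradient $\nabla f$ of a function $f$.

Choose a graded $\mathrm{Out}(G)$-stable space of basic invariants. The adjoint quotient becomes
\[
\chi:\gfr\to V=\bigoplus_{d\ge2}V_d=\tfr/W .
\]
The $\mathrm{Out}(G)$-module $V$ is self-dual, $V_2$ is a trivial line, and $\sum_d d\dim V_d=\frac12(\dim G+\ell)$. Put $\Delta=\prod_{\alpha\in\Phi}\alpha\in\cO(V)$. Up to a scalar it is the square of the Jacobian of $\tfr\to V$.

For a pinned automorphism $\sigma$, the group $G^\sigma$ is connected and semisimple. The fixed part of a $\sigma$-stable Kostant slice of $\gfr$ is a Kostant slice of $\gfr^\sigma$. Thus $\tfr^\sigma/W^\sigma=V^\sigma$, and regular elements of $\gfr^\sigma$ are regular in $\gfr$.

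We shall use the regular centraliser $J$ (see \cite{N1}, \cite[\S2]{N2}, and \cite[\S3]{Ri} for our range of $p$). It is a smooth commutative affine group scheme on $V$ with the following properties, all compatible with homotheties and with pinned automorphisms.
\begin{enumerate}
\item[a)] $\chi^*J$ maps to the universal centraliser on $\gfr$, isomorphically over the regular locus.
\item[b)] $\Lie(J)=V^*\otimes\cO_V$, and $f\in V^*$ maps to the element $\nabla f(\varphi)$ of the centraliser of $\varphi$.
\item[c)] The pull-back of $J$ to $\tfr$ has a $W$-equivariant homomorphism to $T$, which is an isomorphism where $\Delta\neq0$.
\end{enumerate}

\section{Parahoric group schemes and Higgs torsors}

\subsection{Three group schemes}\label{three}
By Steinberg's theorem the generic fibre of $\cH$ is quasi-split. It is given by a connected Galois cover $Y\to X$ with group $\Gamma\subset\mathrm{Out}(G)$. This cover is tame, and unramified outside $S$. Put $\wW=W\rtimes\Gamma$. For $x\in X$, choose $y\in Y$ above $x$ and a generator $\sigma_x$ of its stabiliser. Put $\tfr_x=\tfr^{\sigma_x}$ and $\ell_x=\dim\tfr_x=\dim V^{\sigma_x}$.

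Modifying $\cH$ along $S$ only, we get homomorphisms
\begin{equation}\label{roof}
\cH\longleftarrow\cI\longrightarrow\cG .
\end{equation}
Here $\cI$ is Iwahori at each $x\in S$, and $\cG$ is isomorphic at $x$ to the special parahoric $(\Res_{Y/X}G)^\Gamma$, whose reductive quotient is $G^{\sigma_x}$ (see \cite{PR}, \cite{BS}). We work with $\cG$ until \S\ref{corr}. The stack $\Bun_\cG$ is smooth and connected \cite{He}.

We have $\cG=(\Res_{Y/X}G_Y)^\Gamma$ for an equivariant inner twist $G_Y$ of $G\times Y$. A $\cG$-torsor is the same as a $\Gamma$-equivariant $G_Y$-torsor which is equivariantly trivial \'etale locally on $X$. The inner twist does not affect $V$, $J$ or $Z$. By Tsen's theorem, $R_0$ has a twisted form which is a vector bundle on $Y$ with an action of $G_Y$. So a torsor $E$ gives a vector bundle $E(R)$ on $Y$, whose determinant does not depend on $E$. We put
\[
L=\det R\Gamma(Y,E(R))^{-1}\in\Pic(\Bun_\cG).
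\]
The group $Z^\Gamma$ acts trivially on $L$, by the choice of $R$.

\subsection{Higgs torsors}
Call a line bundle $N$ on $X$ \emph{admissible} if $\deg N>0$ and $N\simeq K_X(S')$ for a reduced divisor $S'$ containing the branch locus of $Y$. Thus $K_X(S)$ is admissible. So is every $N$ of large degree, and then $S'$ can be made to contain any given point. The pull-back of $N$ to $Y$ is $K_Y(\widetilde S')$, where $\widetilde S'$ is the reduced preimage of $S'$.

Let $\cM_N$ be the stack of pairs $(E,\varphi)$ with $E\in\Bun_\cG$ and $\varphi\in H^0(X,\ad E\otimes N)$. Put
\begin{equation}\label{AB}
A_N=\bigoplus_dH^0(Y,V_d\otimes N^d)^\Gamma,\qquad
B_N=\bigoplus_dH^0(Y,V_d\otimes K_Y\otimes N^{d-1})^\Gamma .
\end{equation}
The corresponding groups $H^1$ vanish for degree reasons. Hence there is an exact sequence
\begin{equation}\label{res}
0\to B_N\to A_N\to\prod_{x\in S'}V^{\sigma_x}\to0 .
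\end{equation}
We have the Hitchin map $h:\cM_N\to A_N$, $(E,\varphi)\mapsto\chi(\varphi)$.

Let $\cI'$ be the group scheme obtained from $\cG$ by passing to an Iwahori at each point of $S'$, and let $\widetilde\cM_N$ be the corresponding stack of pairs. A point of $\widetilde\cM_N$ is a point of $\cM_N$ together with, for each $x\in S'$, a Borel subalgebra of $\gfr^{\sigma_x}$ containing the residue of $\varphi$. It maps to
\[
\widetilde A_N=A_N\times_{\prod V^{\sigma_x}}\prod\tfr_x ,
\]
which by \eqref{res} is an affine space, finite over $A_N$. The form $(\,,)$ identifies $T^*\Bun_{\cI'}$ with the fibre of $\widetilde\cM_N$ over $0\in\prod\tfr_x$.

Each of these stacks $\cM$ is a cone $f:\cM\to\Bun$ over a stack of torsors, so $f_*\cO$ is graded by the \emph{weight}, that is, the degree in $\varphi$. The stacks are not quasi-compact, and we use the convention
\begin{equation}\label{conv}
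H^q(\cM,\cO):=\bigoplus_{m\ge0}H^q(\cM,\cO)_m,\qquad H^q(\cM,\cO)_m:=H^q(\Bun,(f_*\cO)_m).
\end{equation}

\subsection{Flatness}
If $F$ is a self-dual $\Gamma$-module, the bundle $(F\otimes\cO_Y)^\Gamma$ on $X$ has degree $-\frac12\sum_x\mathrm{codim}\,F^{\sigma_x}$. Apply this to $F=V$ and $F=\gfr$. Riemann--Roch and \eqref{res} give
\begin{equation}\label{numerics}
\begin{gathered}
n:=\dim B_N=\dim\Bun_{\cI'}=\tfrac12\Big(\dim G\cdot\deg N-\sum_{x\in S'}\ell_x\Big),\\
\dim A_N+n=\dim G\cdot\deg N .
\end{gathered}
\end{equation}

For any parahoric group scheme, $R\pr_*(\ad E\otimes N)$ is represented locally on $\Bun$ by a map of vector bundles $F^0\to F^1$. The stack of pairs is the zero scheme of this map in the total space of $F^0$. Its components therefore have dimension at least $\dim G\cdot\deg N$. If equality holds, the equations form a regular sequence, and we say that the stack is a \emph{complete intersection}.

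\begin{prop}\label{flat}
For admissible $N$, the stacks $\cM_N$ and $\widetilde\cM_N$ are complete intersections. The maps $\cM_N\to A_N$ and $\widetilde\cM_N\to\widetilde A_N$ are flat of relative dimension $n$.
\end{prop}

\begin{proof}
We first bound the fibre of $\widetilde\cM_N$ over $0$, following \cite{Fa}, \cite{Gi} and \cite{BKV}. This fibre lies in $T^*\Bun_{\cI'}$. Take a smooth chart $\mathcal U\to\Bun_{\cI'}$, and a smooth irreducible locally closed subvariety $\Sigma\subset T^*\mathcal U$ of the pull-back of the fibre.

In very good characteristic the nilpotent orbits are finite in number and separable, and each nilpotent element lies in the nilradical of a canonical parabolic subgroup \cite[\S\S2, 5]{Ja}. Apply this at the generic point of $Y\times\Sigma$. After shrinking $\Sigma$, we get a $\Gamma$-stable parabolic subgroup scheme $\mathsf P\subset\mathrm{Aut}(E)$ on all of $Y\times\Sigma$, whose nilradical contains $\varphi$. Shrinking again, its positions relative to the Borel subgroups at $S'$ are constant. The Kodaira--Spencer classes of the family then come from $H^1$ of the subsheaf $\Lie(\mathsf P)^\Gamma\cap\ad_{\cI'}E$, which is orthogonal to $\varphi$. So the Liouville form vanishes on $\Sigma$, and $\dim\Sigma\le\dim\mathcal U$. Thus the fibre has dimension at most $n$.

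Homotheties contract every point into this fibre. By semicontinuity, all fibres of $\widetilde\cM_N\to\widetilde A_N$ have dimension at most $n$. The same holds for $h$, because $\widetilde\cM_N\to\cM_N$ is representable and surjective. By \eqref{numerics} both stacks are complete intersections, hence Cohen--Macaulay. The bases are smooth, so both maps are flat.
\end{proof}

\section{The Kodaira--Spencer classes}

For $a\in A_N$, let $\cJ_a=(\Res_{Y/X}\,a^*J)^\Gamma$. This is a smooth commutative group scheme on $X$, with
\[
\Lie(\cJ_a)=\bigoplus_d(V_d^*\otimes\cO_Y)^\Gamma\otimes N^{1-d}.
\]
Hence $H^0(X,\Lie\,\cJ_a)=0$, and by Serre duality
\[
U_N:=H^1(X,\Lie\,\cJ_a)=B_N^* ,
\]
independently of $a$. The group scheme $\cJ_a$ acts on every $(E,\varphi)\in h^{-1}(a)$. So the stack of $\cJ$-torsors acts on $\cM_N$ over $A_N$, by twisting.

An element $u\in U_N$ thus gives an infinitesimal automorphism $t_u$ of $\cM_N$. The line bundle $t_u^*L\otimes L^{-1}$ is a first order deformation of $\cO$. We denote its class by
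\[
\kappa(u)\in H^1(\cM_N,\cO).
\]
Equivalently, the gradients $\nabla f(\varphi)$ send $u$ to a class in $H^1(X,\ad E)$, which is a tangent vector to $\Bun_\cG$, and $\kappa(u)$ is its contraction with the Atiyah class of $L$. If $u$ lies in the summand of index $d$, then $\kappa(u)$ has weight $d-1$.

Give that summand of $U_N$ weight $d-1$, and give the summand of index $d$ of $A_N^*$ weight $d$. Since $p\ne2$, the maps $h^*$ and $\kappa$ define a homomorphism of bigraded algebras
\begin{equation}\label{Theta}
\Theta_N:\cO(A_N)\otimes{\textstyle\bigwedge^\bullet}U_N\longrightarrow H^\bullet(\cM_N,\cO).
\end{equation}

\begin{lem}\label{funct}
Let $s:N\to N'$ be a map of admissible line bundles. The maps $\Theta_N$ and $\Theta_{N'}$ intertwine the pull-back by $(E,\varphi)\mapsto(E,s\varphi)$ with the transposes of
\[
\textstyle\bigoplus s^d:A_N\to A_{N'},\qquad \bigoplus s^{d-1}:B_N\to B_{N'}.
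\]
\end{lem}

\begin{proof}
For $f\in V_d^*$ we have $f(s\varphi)=s^df(\varphi)$ and $\nabla f(s\varphi)=s^{d-1}\nabla f(\varphi)$. The bundle $L$ comes from $\Bun_\cG$.
\end{proof}

\section{Closer look at the Hitchin fibration in large degree}\label{large}

Fix $q_0\ge0$ and put $r=2q_0+4$. In this section $\deg N$ is large with respect to $r$. For $a\in A_N$ we have $\Delta(a)\in H^0(X,N^{|\Phi|})$. Consider the open subset, stable under homotheties,
\[
A'=\Big\{a\in A_N:\ \Delta(a)\ne0,\ \ \sum_{x\in X}\max(\ord_x\Delta(a)-1,\,0)\le r\Big\}.
\]
For $a\in A'$ let $C=C_a$ be the normalisation of the cameral cover, which is the pull-back to $Y$ of $\tfr\to V$ under $a$. It is a tame $\wW$-cover of $X$, with a tautological section $\gamma$ of $\tfr\otimes N$. Property c) of \S\ref{data} gives a homomorphism of smooth group schemes
\[
\iota:\cJ_a\to\cJ_a^\flat:=(\Res_{C/X}T)^{\wW},
\]
which is generically an isomorphism. Let $\delta_x(a)$ be the length at $x$ of the cokernel of $\Lie(\iota)$, and put $\delta(a)=\sum_x\delta_x(a)$.

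\subsection{Some codimension estimates}
The next lemma is a twisted form of the estimates in \cite{GKM} and \cite[\S5.7]{N2}.

\begin{lem}\label{codim}
\begin{enumerate}
\item The complement of $A'$ in $A_N$ has codimension at least $q_0+2$.
\item The locus in $A'$ where $\delta(a)=\delta$ has codimension at least $\delta$.
\item For $a\in A'$ the curve $C_a$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with a local computation at $x$. Put $\sigma=\sigma_x$, $\widehat\cO_x=k[[t]]$ and $\mathbb V=(V\otimes\widehat\cO_y)^\sigma$. Every $a\in\mathbb V$ with $\Delta(a)\ne0$ equals $\chi(\gamma)$ for some $w\in W\sigma$ and some
\[
\gamma\in\tfr_w:=(\tfr\otimes k[[t^{1/e}]])^w,
\]
where $e$ is the order of $w$. At $x$, the map $\Lie(\iota)$ is $(V^*\otimes\widehat\cO_y)^\sigma\to\tfr_w$, $f\mapsto\nabla f(\gamma)$. Put $c=\ell_x-\dim\tfr^w$. We have $c\geq0$, since $\tfr^w\to V^\sigma$ is finite. Let $j$ be the valuation of the determinant of $d\chi_\gamma:\tfr_w\to\mathbb V$, and let $\nu=\ord_x\Delta(a)$.

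The form on the lattice $\tfr_w$ has discriminant of valuation $\ell-\dim\tfr^w$. The pairing of $(V^*\otimes\widehat\cO_y)^\sigma$ with $\mathbb V$ has determinant of valuation $\ell-\ell_x$. Take determinants in the identity $(\nabla f(\gamma),\eta)=\langle f,d\chi_\gamma\eta\rangle$, and also take the Gram determinant of the gradients. We obtain
\begin{equation}\label{local}
j=\delta_x+c,\qquad \nu=2\delta_x+c .
\end{equation}

Now work modulo $t^i$ with $i>2\nu$. If $d\chi_\gamma\eta\in t^i\mathbb V$, then $\eta\in t^{i-j}\tfr_w$, and so $\chi(\gamma+\eta)\equiv\chi(\gamma)$. Modulo $t^i$ these $\eta$ form a space of dimension $j$. Hence the jets $a$ with given $w$ and $\nu$ have codimension at least $j$. If $c=0$ and $\nu>0$, the codimension is at least $j+1$. Indeed, in that case $\tfr^w\to V^\sigma$ is surjective, so $\Delta(\gamma(0))=0$ is a nontrivial condition on $\gamma$. By \eqref{local}, a stratum with $\nu>0$ therefore has codimension at least
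\[
\max\big(\delta_x+1,\ (\nu+1)/2\big).
\]
The closed condition $\ord_x\Delta\ge\nu$ has codimension at least $(\nu+1)/2$ as well. To see this, note that each of its components, pulled back to jets of high order, lies generically in one of the strata above.

For $\deg N$ large, $A_N$ surjects onto the jets of order $2r+4$ at any $r+1$ points. Allowing a point to move lowers the codimension by at most one. If $a\notin A'$, there are points $x_i$ and integers $\nu_i\ge2$ with $\ord_{x_i}\Delta(a)\ge\nu_i$ and $\sum(\nu_i-1)=r+1$. This has codimension at least $(r+1)/2$, which proves (1). If $a\in A'$, then $\delta_x>0$ at no more than $r$ points, and $\nu\le r+1$ at each of them. This proves (2).

For (3), let $C'$ be a component of $C$ and let $\alpha$ be a root. The section $\alpha(\gamma)$ has $\deg N\cdot\deg(C'/X)$ zeros on $C'$. At most $(2r+|S|)\deg(C'/X)$ of them lie over branch points of $Y$ or over multiple zeros of $\Delta(a)$. So one of them lies over a simple zero of $\Delta(a)$ where $Y$ is unramified. Both $\alpha(\gamma)$ and $-\alpha(\gamma)$ vanish there, so $C'\to X$ is ramified there. By \eqref{local} the inertia is generated by a reflection. Then $\Delta(\gamma)$ has order two, no other root vanishes, and the reflection is $s_\alpha$. Thus every $s_\alpha$ preserves $C'$, and $C'=C$.
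\end{proof}

\subsection{The fibres}
The proof of properness below follows \cite{Fa} and \cite{N2}.

\begin{lem}\label{proper}
The stack $h^{-1}(A')$ is a $Z^\Gamma$-gerbe over an algebraic space $M$ which is proper over $A'$.
\end{lem}

\begin{proof}
Every $G_Y$-torsor has a Borel reduction for which the degrees of the simple roots are bounded below by a fixed constant \cite{Ha}. If one of these degrees is very large, $\varphi$ lies in the corresponding maximal parabolic subalgebra. Then $C_a$ is disconnected. So the degrees are bounded over $A'$, and $h^{-1}(A')$ is of finite type.

An automorphism of $(E,\varphi)$ gives a $\wW$-invariant element of $T(k(C))$. Its eigenvalues on $E(R)$ are regular on $C$, so it is constant. It therefore lies in $T^{\wW}=Z^\Gamma$. In the same way, $\tfr^W=0$ excludes infinitesimal automorphisms.

Let $O$ be a discrete valuation ring with fraction field $F$, and let $a\in A'(O)$. Let $\eta$ be the generic point of the closed fibre of $Y_O$. Forget the action of $\Gamma$ for the moment. At $\eta$, the isomorphisms between two Higgs torsors over $a$ form a torsor under the torus $a^*J$. The valuation of a rational section of this torsor is a Galois invariant cocharacter, and it is zero by Lemma \ref{codim}(3). So an isomorphism over $Y_F$ extends over $\eta$, and then over $Y_O$ by normality.

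Next take a Higgs torsor on $Y_F$. Tori over $\overline F(Y)$ have trivial $H^1$. So after a finite extension of $F$, the Higgs torsor is generically isomorphic to the Kostant section at $a$, which is defined at $\eta$. Gluing gives a Higgs torsor on the complement of a finite set in the regular surface $Y_O$, and this extends to $Y_O$. The action of $\Gamma$ extends by the previous paragraph. Its local type is constant because $p\nmid|\Gamma|$.
\end{proof}

From now on $h:M\to A'$ denotes the induced map, which is flat with Gorenstein fibres $M_a$ of dimension $n$. The bundle $L$ descends to $M$. Passing to $M$ does not change the cohomology of $\cO$.

The automorphism group of a $\cJ_a$-torsor is also $Z^\Gamma$, by the same argument. Remove it, and take fibrewise identity components. We get a smooth commutative group space $P\to A'$ with connected fibres, acting on $M$, with $\Lie(P)=U_N\otimes\cO_{A'}$. The map $\iota$ induces a homomorphism
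\[
\rho:P_a\to\mathbb J_a:=X_*(T)\otimes\mathrm{Jac}(C_a).
\]
Its differential is $H^1(\Lie\,\cJ_a)\to H^1(\Lie\,\cJ_a^\flat)\subset H^1(C,\cO)\otimes\tfr$. Hence
\begin{equation}\label{kerrho}
\dim\ker\rho\le\dim\ker d\rho\le\delta(a).
\end{equation}

\begin{lem}\label{fibres}
The fibres $M_a$ are reduced and connected. If $\delta(a)=0$, then $P_a$ is an abelian variety and the orbit maps $P_a\to M_a$ are \'etale and surjective. There is an isomorphism $\omega_{M/A'}\simeq h^*\bigwedge^n\Lie(P)^\vee$ which is compatible with homotheties.
\end{lem}

\begin{proof}
Let $M^{\rm reg}$ be the open set where $\varphi$ is everywhere regular. On it the sequence
\[
0\to\Lie\,\cJ_a\to\ad E\xrightarrow{[\,\cdot\,,\varphi]}\ad E\otimes N\xrightarrow{d\chi}\bigoplus_d(V_d\otimes\cO_Y)^\Gamma\otimes N^d\to0
\]
is exact. So $h$ is smooth on $M^{\rm reg}$, and the action identifies its relative tangent bundle with $h^*\Lie(P)$.

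A Higgs field in $M_a$ can fail to be regular only at one of the finitely many zeros $x$ of $\Delta(a)$. Write $N\simeq K_X(S')$ with $x\in S'$. The map $\widetilde\cM_N\to\cM_N$ has positive-dimensional fibres over the locus where $\varphi$ is not regular at $x$. By Proposition \ref{flat}, this locus meets $M_a$ in dimension less than $n$. Thus $M_a^{\rm reg}$ is dense in $M_a$. As $M_a$ is Cohen--Macaulay, it is reduced.

It follows that $h_*\cO_M$ is finite \'etale over $A'$. By purity of the branch locus it extends to a finite \'etale graded $\cO(A_N)$-algebra. Its fibre at $0$ is reduced, hence of weight zero. By the graded Nakayama lemma the algebra is a product of copies of $\cO(A_N)$. Now $\cM_N$ is connected and Cohen--Macaulay, and we have removed a subset of codimension at least two. So $M$ is connected, and $h_*\cO_M=\cO_{A'}$. Thus the fibres are connected.

If $\delta(a)=0$, then $P_a$ is proper by \eqref{kerrho}. An orbit in $M_a^{\rm reg}$ is then open and closed in $M_a$, so it equals $M_a$. By Lemma \ref{codim}(2) this is the case for general $a$. Hence $M-M^{\rm reg}$ has codimension at least two, and the description of $\omega_{M/A'}$ extends from $M^{\rm reg}$ to $M$.
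\end{proof}

\subsection{Translates of the determinant bundle}
On $P\times_{A'}M$ put $\cL=\mathrm{act}^*L\otimes\pr_M^*L^{-1}$. Its restriction over $\xi\in P_a$ is $\cL_\xi=t_\xi^*L\otimes L^{-1}$. The form $b$ and the theta divisor define a $\wW$-invariant polarisation $\lambda:\mathbb J_a\to\mathbb J_a^\vee$, whose degree is prime to $p$.

\begin{lem}\label{orbit}
For an orbit map $o:P_a\to M_a$ and $\xi\in P_a$, we have $(o^*\cL_\xi)^{\otimes|W|}\simeq\rho^*\lambda(\rho\xi)$.
\end{lem}

\begin{proof}
Let $(E,\varphi)$ be the base point of the orbit, and let $\mathcal V$ be the pull-back of $E(R)$ to $C$. Since $\det E(R)$ is constant, $L^{|W|}\simeq\det R\Gamma(C,\mathcal V)^{-1}$ in families. At the generic point of $C$ the centraliser of $\varphi$ is $T$. Let $\mathcal V_\mu\subset\mathcal V$ be the subbundles which extend its weight spaces. We have an exact sequence
\[
0\to\bigoplus_\mu\mathcal V_\mu\to\mathcal V\to Q\to0
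\]
with $Q$ of finite length. It is $\cJ_a$-equivariant, and $\cJ_a$ acts on $\mathcal V_\mu$ through $\mu\circ\iota$.

Twist the sequence by a variable torsor $\xi'\in P_a$. Then $\mathcal V_\mu$ becomes $\mathcal V_\mu\otimes\mu(\rho\xi')$. This contributes $\dim R_\mu$ times the theta polarisation, pulled back by $\mu\circ\rho$. These contributions add up to the pull-back of $\lambda$. The determinant of the twist of $Q$ is the line associated, through a character, to the restriction of $\xi'$ to a finite subscheme of $X$. It is multiplicative in $\xi'$, so its class is invariant under translation and it contributes nothing.
\end{proof}

\begin{lem}\label{inj}
For every $a\in A'$, the map $\bigwedge^\bullet U_N\to H^\bullet(M_a,\cO)$ induced by $\kappa$ is injective.
\end{lem}

\begin{proof}
It suffices to show that the map is nonzero on $\bigwedge^nU_N$. By Lemma \ref{fibres}, the trace map gives a composite
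\[
\textstyle\bigwedge^n\Lie(P)\xrightarrow{\ \kappa\ }R^nh_*\cO_M\longrightarrow\bigwedge^n\Lie(P).
\]
This is a function on $A'$ which is invariant under homotheties. It extends to $A_N$, whose weights are positive, so it is constant. It is therefore enough to show that $\kappa:U_N\to H^1(M_a,\cO)$ is bijective for one $a$ with $\delta(a)=0$, where $M_a$ is an abelian variety of dimension $n$.

For such $a$ the map $\iota$ is \'etale and birational, hence an open immersion. The group scheme $\Res_{C/X}T$ has connected fibres, so the norm $\prod_{w\in\wW}w$ maps it into $\cJ_a$. We get a homomorphism $\mathrm{Nm}:\mathbb J_a\to P_a$ with $\rho\circ\mathrm{Nm}=\sum_w w$. Therefore
\[
\mathrm{Nm}^\vee\circ(\rho^\vee\lambda\rho)=|\wW|\,\lambda\rho .
\]
The right side has injective differential by \eqref{kerrho}, and so does $\rho^\vee\lambda\rho$. By Lemma \ref{orbit}, the differential of $\rho^\vee\lambda\rho$ is $|W|\,o^*\circ\kappa$. So $\kappa$ is injective, and hence bijective.
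\end{proof}

The next two proofs adapt the method of \cite{Ar} and \cite{AF}. Let $\cQ=R\pr_{P*}\cL$. This is a perfect complex on $P$, of amplitude $[0,n]$.

\begin{lem}\label{supp}
The support of $\cQ$ has codimension at least $n$ in $P$.
\end{lem}

\begin{proof}
We may extend $k$ and assume it uncountable. Since $M_a$ is reduced, connected and proper, a numerically trivial line bundle on it with a nonzero section is trivial. So the condition $t_\eta^*\cL_\xi\simeq\cL_\xi$ is closed on the irreducible space $P\times_{A'}P$. It holds where $\delta=0$, by the theorem of the square. Hence it holds everywhere.

Fix $\xi\in P_a$. The pairs consisting of $\eta\in P_a$ and an isomorphism $t_\eta^*\cL_\xi\simeq\cL_\xi$ form a central extension of $P_a$ by $\mathbb G_m$. Its underlying line bundle is $(o^*\cL_\xi)^{\pm1}$. The extension acts on each $H^q(M_a,\cL_\xi)$, with $\mathbb G_m$ acting by scalars. If one of these spaces is nonzero, the determinant of the action trivialises a power of $o^*\cL_\xi$.

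Let $P'=\rho(P_a)$, an abelian subvariety of $\mathbb J_a$. The kernel of $\Pic^0(P')\to\Pic(P_a)$ is countable, since up to a finite group it comes from characters of the affine part of $P_a$. Also $\lambda$ induces an isogeny $P'\to\Pic^0(P')$. By Lemma \ref{orbit}, the closed set $\mathrm{Supp}(\cQ)\cap P_a$ has countable image under $\rho$. Its dimension is therefore at most $\dim\ker\rho\le\delta(a)$. By Lemma \ref{codim}(2), we get $\dim\mathrm{Supp}(\cQ)\le\dim A_N=\dim P-n$.
\end{proof}

\begin{prop}\label{largeN}
If $\deg N$ is large with respect to $q_0$, then $\Theta_N$ is an isomorphism in cohomological degrees $q\le q_0$.
\end{prop}

\begin{proof}
Let $O$ be the local ring of (an \'etale chart of) $P$ at the origin of $P_a$. It is regular. Let $I\subset O$ be the ideal of the zero section. Represent $\cQ$ by a minimal complex of free modules $Q^0\to\dots\to Q^n$, so that $Q^q$ has rank $h^q(M_a,\cO)$. By Lemma \ref{fibres}, $Q^0=O$.

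The entries of $Q^0\to Q^1$ lie in $I$, because $\cL$ is trivial along the zero section. Their derivatives along $P_a$ form the map $\kappa:U_N\to H^1(M_a,\cO)$, which is injective. So these entries generate $I$.

The dual complex is thus a free complex of length $n$ with $H^0=O/I$. Its support has codimension at least $n$ by Lemma \ref{supp}. By the acyclicity lemma it is a resolution of $O/I$. Being minimal, it is the Koszul complex. Hence $h^q(M_a,\cO)=\binom nq$ for all $a\in A'$. With Lemma \ref{inj} and base change, this shows that $\kappa$ induces isomorphisms
\[
\cO_{A'}\otimes{\textstyle\bigwedge^q}U_N\xrightarrow{\ \sim\ }R^qh_*\cO_M .
\]

By Lemma \ref{codim}(1), $H^0(A',\cO)=\cO(A_N)$ and $H^i(A',\cO)=0$ for $0<i\le q_0$. The Leray spectral sequence then shows that $\cO(A_N)\otimes\bigwedge^qU_N\to H^q(M,\cO)$ is bijective for $q\le q_0$.

Finally, $\cM_N$ is Cohen--Macaulay, and by flatness the complement of $h^{-1}(A')$ has codimension at least $q_0+2$. So in degrees $q\le q_0$ the ordinary cohomology of $\cO$ on $\cM_N$ equals $H^q(M,\cO)$. The direct sum \eqref{conv} embeds in the ordinary cohomology, and $\Theta_N$ factors through it. The proposition follows.
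\end{proof}

\section{Symmetric products of the curve}\label{sym}

\subsection{Some general considerations}
Write $\TS^m$ for the module of symmetric tensors of degree $m$. On finite projective modules it is dual to $\Sym^m$. For a vector bundle $F$ on $X$, let $F^{[m]}$ and $F^{\{m\}}$ be the invariants and anti-invariants of the symmetric group in the direct image of $F^{\boxtimes m}$ on $X^{(m)}$. For an affine open $X_0\subset X$, their sections over $X_0^{(m)}$ are $\TS^mF(X_0)$ and $\bigwedge^mF(X_0)$.

The sheaf $F^{[m]}$ is a vector bundle. Its formation makes sense in families and commutes with base change. For a line bundle $N$ write $N^{(m)}=N^{[m]}$, so that $(F\otimes N)^{[m]}=F^{[m]}\otimes N^{(m)}$. If $N$ is ample, so is $N^{(m)}$. The sections $s^{(m)}=s^{\otimes m}$ span $H^0(X^{(m)},N^{(m)})$, because $k$ is infinite.

The following lemma is a form of Deligne's symmetric K\"unneth formula \cite[\S5.5]{De}.

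\begin{lem}\label{koszul}
Let $F$ be a family of vector bundles on $X$ over a noetherian affine base. Let $D$ be a reduced divisor of a sufficiently high power of an ample line bundle on $X$. Put $F^0=H^0(F(D))$ and $F^1=H^0(F(D)|_D)$. Then $R\Gamma(X^{(m)},F^{[m]})$ and $R\Gamma(X^{(m)},F^{\{m\}})$ are computed by the Koszul complexes whose terms in degree $j$ are, respectively,
\[
\TS^{m-j}F^0\otimes{\textstyle\bigwedge^j}F^1\qquad\text{and}\qquad{\textstyle\bigwedge^{m-j}}F^0\otimes\Sym^jF^1 .
\]
If $H^1(F)=0$, they are $\TS^mH^0(F)$ and $\bigwedge^mH^0(F)$, placed in degree zero.
\end{lem}

\begin{proof}
A short exact sequence $0\to F'\to F''\to F'''\to0$ of flat modules gives functorial Koszul resolutions
\[
\TS^mF'\to\TS^{m-\bullet}F''\otimes{\textstyle\bigwedge^\bullet}F''',\qquad
{\textstyle\bigwedge^m}F'\to{\textstyle\bigwedge^{m-\bullet}}F''\otimes\Sym^\bullet F''' .
\]
Apply them to the sections of $0\to F\to F(D)\to F(D)|_D\to0$ over the affine open sets $X_0$. We obtain resolutions of $F^{[m]}$ and $F^{\{m\}}$. Up to vector bundles on the base, their terms are sums of direct images of $F(D)^{[m-j]}$ or $F(D)^{\{m-j\}}$ under closed embeddings $X^{(m-j)}\to X^{(m)}$. These are acyclic by Serre's vanishing theorem, and their global sections form the stated complexes. If $H^1(F)=0$, then $F^0\to F^1$ is surjective, and the Koszul resolutions apply once more.
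\end{proof}

\subsection{The cohomology computation}
Fix a weight $m\ge1$. Let $\cK_m$ be the derived direct image of $((\ad E)^{[m]})^\vee$ under $X^{(m)}\times\Bun_\cG\to X^{(m)}$. By direct image we mean the right adjoint of pull-back on quasi-coherent derived categories. \emph{The complex $\cK_m$ does not depend on $N$.}

\begin{prop}\label{onecomplex}
The complex $\cK_m$ is bounded below and has coherent cohomology. Put $\cN=R\mathcal Hom(\cK_m,\cO)$. For all admissible $N$ and all $q$ there are isomorphisms
\[
H^q(\cM_N,\cO)_m^*\simeq H^{-q}\big(X^{(m)},\cN\otimes N^{(m)}\big),
\]
compatible with maps $N\to N'$.
\end{prop}

\begin{proof}
The tautological section $\varphi^{\otimes m}$ defines a map on $\Bun_\cG$,
\[
\big(R\pr_*(\ad E\otimes N)^{[m]}\big)^\vee\longrightarrow(f_*\cO_{\cM_N})_m .
\]
By Lemma \ref{koszul}, the source is locally the weight $m$ part of the Koszul complex of the equations of $\cM_N$ in $F^0$. By Proposition \ref{flat} the map is a quasi-isomorphism. Let $\omega$ be the canonical bundle of $X^{(m)}$. Relative duality and the projection formula give
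\begin{equation}\label{Km}
H^q(\cM_N,\cO)_m=H^{q+m}\big(X^{(m)},\cK_m\otimes\omega\otimes(N^{(m)})^{-1}\big).
\end{equation}

Let $N_1$ be very ample on $X$. Sections of $N_1^{(m)}$ define a finite map $X^{(m)}\to\mathbb P^m$. Let $\mathcal F$ be the direct image of $\cK_m\otimes\omega\otimes(N^{(m)})^{-1}[m]$ under this map. Beilinson's resolution of the diagonal gives a spectral sequence converging to the cohomology sheaves of $\mathcal F$. By \eqref{Km}, its terms are
\[
E_1^{-j,q}=H^q\big(\cM_{N\otimes N_1^j},\cO\big)_m\otimes\Omega^j_{\mathbb P^m}(j),\qquad0\le j\le m .
\]
They vanish for $q<0$. By Proposition \ref{largeN} they are coherent for $q\le q_0$, once $\deg N$ is large. As $q_0$ is arbitrary, the first assertion follows. The second is \eqref{Km} combined with Serre duality.
\end{proof}

\begin{thm}\label{special}
The map $\Theta_N$ of \eqref{Theta} is an isomorphism for every admissible $N$.
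\end{thm}

\begin{proof}
In weight zero neither side depends on $N$, so Proposition \ref{largeN} applies. Fix $m\ge1$, and let $\cN_q$ be the cohomology sheaf of $\cN$ in degree $-q$.

We first describe the source of $\Theta_N$ by sheaves on $X^{(m)}$. Put $\mathcal A_d=(V_d\otimes\cO_Y)^\Gamma$ and $\mathcal B_d=(V_d\otimes K_Y)^\Gamma$, which are vector bundles on $X$. Let $\underline a=(a_d)$ and $\underline b=(b_d)$ be tuples of nonnegative integers with
\[
\sum_d\big(da_d+(d-1)b_d\big)=m,\qquad\sum_db_d=q .
\]
They define a finite map
\[
\pi_{\underline a,\underline b}:\prod_d\big(X^{(a_d)}\times X^{(b_d)}\big)\to X^{(m)},\qquad
(D_d,D'_d)_d\mapsto\sum_d\big(dD_d+(d-1)D'_d\big).
\]
Summing over all such tuples, set
\[
\cP_q=\bigoplus_{\underline a,\underline b}(\pi_{\underline a,\underline b})_*\Big(\mathop{\boxtimes}_d\big(\mathcal A_d^{[a_d]}\boxtimes\mathcal B_d^{\{b_d\}}\big)\Big).
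\]
The pull-back of $N^{(m)}$ under $\pi_{\underline a,\underline b}$ is the exterior product of the bundles $(N^d)^{(a_d)}$ and $(N^{d-1})^{(b_d)}$, and likewise for the sections $s^{(m)}$. For admissible $N$, the bundles $\mathcal A_d\otimes N^d$ and $\mathcal B_d\otimes N^{d-1}$ have no $H^1$. So Lemma \ref{koszul} gives
\begin{equation}\label{Pq}
H^i\big(X^{(m)},\cP_q\otimes N^{(m)}\big)=
\begin{cases}\big(\cO(A_N)\otimes\bigwedge^qU_N\big)_m^*&i=0,\\0&i>0.\end{cases}
\end{equation}

Now fix $N$ and $q$, let $N_1$ be very ample, and put $N'_j=N\otimes N_1^j$. For $j\gg0$, Serre's vanishing theorem and Proposition \ref{onecomplex} identify $H^q(\cM_{N'_j},\cO)_m^*$ with $H^0(\cN_q\otimes N_j'^{(m)})$. By Proposition \ref{largeN}, the transpose of $\Theta_{N'_j}$ is then an isomorphism
\[
H^0\big(\cN_q\otimes N_j'^{(m)}\big)\xrightarrow{\ \sim\ }H^0\big(\cP_q\otimes N_j'^{(m)}\big),\qquad j\gg0 .
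\]
By Lemma \ref{funct}, these maps commute with multiplication by $s^{(m)}$ for every $s\in H^0(X,N_1^i)$. Such sections span, so the maps form an isomorphism of graded modules, in large degrees, over the homogeneous coordinate ring of $(X^{(m)},N_1^{(m)})$. They therefore come from an isomorphism of coherent sheaves
\begin{equation}\label{sheafiso}
\theta_q:\cN_q\xrightarrow{\ \sim\ }\cP_q .
\end{equation}

This holds for every $q$. By \eqref{Pq}, none of the sheaves $\cN_q\otimes N^{(m)}$ has higher cohomology. So the hypercohomology spectral sequence degenerates \emph{for $N$ itself}, and
\[
H^q(\cM_N,\cO)_m^*=H^0\big(\cN_q\otimes N^{(m)}\big)\xrightarrow{\ \theta_q\ }\big(\cO(A_N)\otimes{\textstyle\bigwedge^q}U_N\big)_m^*
\]
is an isomorphism.

It remains to see that this map is the transpose of $\Theta_N$. Take $0\ne s\in H^0(X,N_1^j)$ with $j\gg0$. By Lemma \ref{funct}, the two maps agree after multiplication by $s^{(m)}$. This multiplication is injective on $H^0(\cP_q\otimes N^{(m)})$, so they are equal.
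\end{proof}

\section{Parahoric-correspondences and the main theorem}\label{corr}

We now take $N=K_X(S)$, and write $A$ and $B$ for the spaces \eqref{AB}. The homomorphisms \eqref{roof} give a Parahoric-correspondence $\Bun_\cH\leftarrow\Bun_\cI\to\Bun_\cG$, as in \cite{BS} and \cite{BP}. It lifts to Higgs torsors:
\[
\Higgs(\cH)\xleftarrow{\ \pi\ }\Higgs(\cI)\longrightarrow\Higgs(\cG).
\]
Here $\Higgs(\cG)=\cM_N$ and $\Higgs(\cI)=\widetilde\cM_N$.

For $x\in S$, let $H_x$ be the reductive quotient of the fibre $\cH_x$, and let $\hfr_x$ be its Lie algebra. Its Weyl group $W_x$ acts on $\tfr_x$ as a subgroup of $W^{\sigma_x}$, so $p\nmid|W_x|$. Put
\[
A_\cH=A\times_{\prod V^{\sigma_x}}\prod_{x\in S}\tfr_x/W_x .
\]
By \eqref{res}, $A_\cH\simeq B\times\prod\tfr_x/W_x$ is an affine space with positive weights. A local version of the next step appears in \cite[\S4]{FGT}.

\begin{lem}\label{GS}
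Pull-back by $\pi$ gives an isomorphism
\[
H^\bullet(\Higgs(\cH),\cO)\otimes_{\cO(\prod\tfr_x/W_x)}\cO\big({\textstyle\prod}\tfr_x\big)\simeq H^\bullet(\Higgs(\cI),\cO).
\]
\end{lem}

\begin{proof}
Taking residues gives a map $\Higgs(\cH)\to\prod[\hfr_x/H_x]$, and $\pi$ is the base change of the product of the Grothendieck--Springer maps $\widetilde\hfr_x\to\hfr_x$. In particular $\pi$ is surjective, so $\Higgs(\cH)$ is a complete intersection by Proposition \ref{flat}.

The variety $\widetilde\hfr_x$ is cut out by a regular section of a vector bundle on the product of $\hfr_x$ with the flag variety. The two Higgs stacks are Cohen--Macaulay of the same dimension, so these sections remain regular after base change. Hence the base change is Tor-independent.

It remains to recall that the derived direct image of $\cO_{\widetilde\hfr_x}$ on $\hfr_x$ is $\cO_{\hfr_x}\otimes_{\cO(\tfr_x/W_x)}\cO(\tfr_x)$. Both $\widetilde\hfr_x$ and $\hfr_x\times_{\tfr_x/W_x}\tfr_x$ are flat over $\tfr_x$. By the graded Nakayama lemma, the claim may be checked over $0\in\tfr_x$. There it says that the derived direct image of $\cO$ under the Springer resolution is the structure sheaf of the nilpotent cone. This holds in very good characteristic \cite[\S\S5.2--5.3]{BK}.
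\end{proof}

\begin{thm}\label{main1}
Assume that $p\nmid|W|$. Let $\cH$ be any parahoric group scheme on $X$ whose generic fibre is a form of $G$. Suppose that $\cH$ is reductive outside $S$ and that $2g-2+|S|>0$. Then there is an isomorphism of bigraded algebras
\[
H^\bullet(\Higgs(\cH),\cO)\simeq\cO(A_\cH)\otimes{\textstyle\bigwedge^\bullet}B^* .
\]
Here $\cO(A_\cH)$ lies in cohomological degree zero, and the summand of index $d$ of $B^*$ has cohomological degree one and weight $d-1$.
\end{thm}

\begin{proof}
For $\cG$ this is Theorem \ref{special}. Lemma \ref{GS}, applied to $\cG$, gives the result for $\cI$.

In general, put $\mathbf H^\bullet=H^\bullet(\Higgs(\cH),\cO)$. The invariant polynomials of the Higgs field on $X-S$, together with those of its residues, define a map $\Higgs(\cH)\to A_\cH$. Indeed $\cO\to\pi_*\cO$ is injective, so regularity and compatibility at $S$ may be checked on $\Higgs(\cI)$. Lemma \ref{GS} now reads
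\[
\mathbf H^\bullet\otimes_{\cO(A_\cH)}\cO(A_\cI)\simeq\cO(A_\cI)\otimes{\textstyle\bigwedge^\bullet}B^* .
\]
The map $A_\cI\to A_\cH$ is faithfully flat. Hence $\mathbf H^0=\cO(A_\cH)$, the module $\mathbf H^1$ is finite projective over it, and $\mathbf H^\bullet=\bigwedge^\bullet_{\mathbf H^0}\mathbf H^1$. Being graded, $\mathbf H^1$ is free. Its fibre at the origin is $B^*$.
\end{proof}

The part of weight zero gives the following statement. It needs no condition on the genus, since $S$ may be enlarged.

\begin{Cor}
For every $\cH$ as above, $H^0(\Bun_\cH,\cO)=k$ and $H^q(\Bun_\cH,\cO)=0$ for all $q>0$.
\end{Cor}

\section{The tangent and cotangent bundles and their cohomology}

Recall that $\cI$ is Iwahori at the points of $S$ and reductive elsewhere. For $S=\emptyset$ this includes $\Bun_G$, and the stacks of vector bundles with any fixed determinant. The Hitchin base of $T^*\Bun_\cI$ is
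\[
B=\bigoplus_dB_d,\qquad B_d=H^0\big(Y,V_d\otimes K_Y^d((d-1)\widetilde S)\big)^\Gamma,
\]
where $\widetilde S$ is the reduced preimage of $S$.

\begin{thm}\label{main2}
Assume that $p\nmid|W|$ and $2g-2+|S|>0$. The Hitchin Hamiltonians $B_d^*\to H^0(\Bun_\cI,\Sym^d\cT)$ and the classes $\kappa:B_d^*\to H^1(\Bun_\cI,\Sym^{d-1}\cT)$ induce an isomorphism of algebras
\[
\cO(B)\otimes{\textstyle\bigwedge^\bullet}B^*\xrightarrow{\ \sim\ }\bigoplus_{q,m\ge0}H^q(\Bun_\cI,\Sym^m\cT).
\]
\end{thm}

\begin{proof}
The right side is $H^\bullet(T^*\Bun_\cI,\cO)$. The stack $T^*\Bun_\cI$ is the zero fibre of $\Higgs(\cI)\to\prod\tfr_x$, and this map is flat by Proposition \ref{flat}. So the linear coordinates on $\prod\tfr_x$ form a regular sequence on $\cO_{\Higgs(\cI)}$. By Theorem \ref{special} and Lemma \ref{GS}, the cohomology of this sheaf is $\cO(A_\cI)\otimes\bigwedge^\bullet B^*$, with $B^*$ embedded by $\kappa$. The coordinates form a regular sequence on it too. Dividing by them one at a time gives the theorem.
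\end{proof}

\begin{Cor}\label{cors}
Under the same hypotheses:
\begin{enumerate}
\item $H^1(\Bun_\cI,\cT)\simeq H^1(X,\cT_X(-S))$, of dimension $3g-3+|S|$, and $H^q(\Bun_\cI,\cT)=0$ for every $q\neq1$.
\item The groups $H^q(\Bun_\cI,\Sym^2\cT)$ are $B_2^*$, $B_3^*$ and $\bigwedge^2B_2^*$ for $q=0,1,2$, and they vanish for $q>2$.
\item The cohomology ring \eqref{conv} of the scheme-theoretic global nilpotent cone in $T^*\Bun_\cI$ is $\bigwedge^\bullet B^*$.
\item The derived direct image on $X$ of the bundle $(\ad E)^\vee$ on $X\times\Bun_\cG$ is $\cT_X[-1]$. The cotangent complex $\mathbb L$ of $\Bun_\cG$ satisfies $H^q(\Bun_\cG,\mathbb L)\simeq H^{q-1}(X,\cO_X)$ for all $q$.
\end{enumerate}
\end{Cor}

\begin{proof}
Statements (1) and (2) are the parts of weight one and two of Theorem \ref{main2}, since $B_2=H^0(X,K_X^2(S))$. For (3), the map $T^*\Bun_\cI\to B$ is flat by Proposition \ref{flat}, so we may divide further by the coordinates of $B$.

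For (4), take $m=1$ in \eqref{sheafiso}. The only nonzero sheaf $\cP_q$ is $\cP_1=\mathcal B_2=K_X$. Hence $\cN=K_X[1]$ and $\cK_1=\cT_X[-1]$. Finally $\mathbb L=R\pr_*((\ad E)^\vee\otimes K_X)$, so its cohomology is that of $\cK_1\otimes K_X=\cO_X[-1]$.
\end{proof}

\begin{rem}
For $S=\emptyset$, parts (1) and (4) are the formulas of \cite{NR} and \cite{BP}, here on the whole stack and in all degrees. Part (1) also shows that each Iwahori point adds one to $h^1(\cT)$, whether or not $Y$ is ramified there.
\end{rem}

\begin{rem}
Let $\mathcal U\subset\Bun_\cI$ be open, for instance the stable locus. Let $c$ be the codimension in $T^*\Bun_\cI$ of the preimage of its complement. Since $T^*\Bun_\cI$ is Cohen--Macaulay, Theorem \ref{main2} also computes $H^q(\mathcal U,\Sym^m\cT)$ for all $m$ and all $q\le c-2$.
\end{rem}

\begin{rem}
If $\cH$ is neither reductive nor Iwahori at some point, then $T^*\Bun_\cH$ is not obtained from $\Higgs(\cH)$ by a base change on $A_\cH$. Theorem \ref{main1} holds for such $\cH$, but we make no claim about $\Sym^m\cT$. We also make no claim when $p$ divides $|W|$.
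\end{rem}

\end{document}
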